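# Sharp limit laws for the gaps between prime factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G(n;z)$ count the pairs of consecutive prime factors $p<q$ of $n$ with $q>p^{\exp z}$. We prove a formula of Selberg–Delange type for $\sum_{n\le x}y^{G(n;z)}$, uniformly in $z$. It gives the exact order of the error in the central limit theorem of de la Bretèche and Tenenbaum, a complete local Edgeworth expansion, and all integer moments up to $O((\log x)^{-1+\varepsilon})$. It also gives an asymptotic formula for the number of $n\le x$ with $G(n;z)=k$ in essentially the whole range of $k$, with a phase transition at $z=1$.

## 1. Introduction

Let $p_1(n)<\dots<p_{\omega(n)}(n)$ be the distinct prime factors of $n$. For $z\ge0$ put
$$G(n)=G(n;z)=\#\{1\le j<\omega(n):p_{j+1}(n)>p_j(n)^{\exp z}\}.$$
Let $x\ge16$ be an integer, and let $\mathbb P,\mathbb E$ refer to the uniform measure on $\{1,\dots,x\}$. Write
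$$L=\log\log x,\quad a=e^z,\quad\lambda=e^{-z},\quad\gamma=\lambda(1-2z\lambda),\quad V=\gamma L,\quad G^*=G-\lambda L.$$
Note that $V\le\lambda L\le4V$. Let $\varphi,\Phi,\mu_r$ denote the density, distribution function and $r$th moment of the standard normal law.

### Previous results

Erdős [5] showed that $G(n)$ has normal order $\lambda\log\log n$. For fixed $z$, Sofos [11] proved that the moments of $G^*/\sqrt V$ tend to $\mu_r$. De la Bretèche and Tenenbaum [2, Theorem 1 of the arXiv version] then proved, again for fixed $z$, that
$$\mathbb P(G^*\le t\sqrt V)=\Phi(t)+O_z\Big(\frac{\log L}{\sqrt L}\Big),\qquad
\mathbb E\Big(\frac{G^*}{\sqrt V}\Big)^r=\mu_r+O_{z,r}\Big(\frac{(\log L)^{1+r/2}}{\sqrt L}\Big).\tag{1}$$
They obtained the same error for absolute moments of real order. (They centre at $\lambda\log\log2x$; the shift by $O(\lambda/\log x)$ is immaterial.) To my knowledge, these are the best known estimates for $z>0$.

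For $z=0$, where $G(n)=\omega(n)-1$ for $n>1$, the optimal rate and the local laws are classical [4, 9, 10]. Their proofs use an Euler product, which is not available for $z>0$. Limit laws for very large gaps, $z=\log L+O(1)$, are studied in [7, 13].

### New results

**Theorem 1.** *There is an absolute constant $c>0$ such that the following hold. All implied constants are independent of $z\ge0$ and $x$.*

*(a) If $V\ge1$, $J\ge1$, $k\in\mathbb Z$ and $w=(k-\lambda L)/\sqrt V$, then*
$$\mathbb P(G=k)=\frac{\varphi(w)}{\sqrt V}\sum_{0\le j<J}\frac{q_j(w)}{V^{j/2}}+O_J\Big(\frac{e^{-c|w|}}{V^{(J+1)/2}}\Big).$$
*Here $q_0=1$, and $q_j$ is a polynomial of degree at most $3j$ whose coefficients depend only on $j,z$ and are $O_j(1)$.*

*(b) If $V\ge1$, then $\mathbb P(G^*\le t\sqrt V)=\Phi(t)+O(e^{-c|t|}/\sqrt V)$ for all real $t$, and*
$$\sup_t\big|\mathbb P(G^*\le t\sqrt V)-\Phi(t)\big|\asymp\frac1{\sqrt{e^{-z}\log\log x}}.$$
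*Moreover $\mathbb E|G^*/\sqrt V|^r=\int|t|^r\varphi(t)\,dt+O_r(V^{-1/2})$ for real $r\ge0$.*

*(c) For every integer $r\ge0$ and every $\varepsilon>0$,*
$$\mathbb E(G^*)^r=P_r(V)+O_{r,\varepsilon}\big((\log x)^{-1+\varepsilon}\big).$$
*Here $P_r$ is a polynomial of degree at most $\lfloor r/2\rfloor$ whose coefficients depend only on $r,z$ and are $O_r(1)$. For even $r$ its leading term is $\mu_rV^{r/2}$.*

*(d) If $V\le1$, then $\sum_{k\ge0}|\mathbb P(G=k)-e^{-\lambda L}(\lambda L)^k/k!|\ll_\varepsilon L^{-1+\varepsilon}$.*

Thus all the factors $\log L$ in (1) can be removed, and the resulting Berry–Esseen bound is sharp for every $z$.

We next count the integers with $G(n)=k$ when $k$ may be far from the mean. Put
$$h(s)=1+(s-1)e^{zs},\qquad b=-(\log h)''.$$
Let $\kappa_0$ be the largest real zero of $h$, and $d$ its multiplicity. By Lemma 1 below, $\kappa_0=0$ for $z\le1$ and $0<\kappa_0<1$ for $z>1$. Also $d=1$, except that $d=2$ when $z=1$. Let $N_k(x)=\#\{n\le x:G(n)=k\}$.

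**Theorem 2.** *Fix $z>0$. There is a positive real-analytic function $\mathcal K$ on $[\kappa_0,\infty)$, defined in Section 5, with the following property. Fix $\varepsilon>0$ and let $1\le k+1\le(1-\varepsilon)L/z$. Put $\nu=d(k+1)$, and define $\xi>\kappa_0$ by $h(\xi)/h'(\xi)=(k+1)/L$. Then*
$$N_k(x)=\frac{\mathcal K(\xi)\,x(\log x)^{\xi-1}}{h(\xi)^{k+1}\sqrt{2\pi(k+1)b(\xi)}}\cdot\frac{\sqrt{2\pi\nu}\,(\nu/e)^\nu}{\nu!}\,\Big\{1+O_{z,\varepsilon}\Big(\frac1L\Big)\Big\}.$$

Since $G(n)<(L+1)/z$ for all $n\le x$, the constant $1/z$ in the range cannot be increased.

**Corollary.** *For fixed $z>0$ and $k\ge0$,*
$$N_k(x)=\Big\{1+O\Big(\frac1L\Big)\Big\}\frac{x}{\log x}\times
\begin{cases}\dfrac{L^k}{k!\,(1-z)^{k+1}}&(z<1),\\[3mm]
\dfrac{2^{k+1}L^{2k+1}}{(2k+1)!}&(z=1),\\[3mm]
\dfrac{\mathcal K(\kappa_0)(\log x)^{\kappa_0}L^k}{k!\,h'(\kappa_0)^{k+1}}&(z>1).\end{cases}$$

### Method and credits

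Both theorems follow from Theorem 3, an asymptotic formula for $S(x;y)=\sum_{n\le x}y^{G(n)}$, where $0^0=1$. Extracting local laws from such a sum is Selberg's idea [10]. The deduction of Theorem 1 follows the quasi-powers and mod-$\phi$ pattern [6, 8].

The equation $h(s)=y$, and the function $R_0$ of §3.1, already occur in [2] in another normalisation. The new step is to evaluate the effect of the smallest and the largest prime factors, which are discarded in [2]. For the large ones we adapt de Bruijn's treatment of rough numbers [3], and use the Laplace transform method for delay equations [1].

The arithmetic input consists of three classical estimates [12]. For some absolute $c_0>0$ and each fixed $H\ge1$,
$$\pi(v)=\operatorname{li}(v)+O\big(ve^{-c_0\sqrt{\log v}}\big),\qquad
\sum_{p\le v}\frac1{p-1}=\log\log v+\text{const}+O\big(e^{-c_0\sqrt{\log v}}\big),\tag{2}$$
and $\sum_{n\le x}H^{\omega(n)}\ll x(\log x)^H$. We write $P^+(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, with $P^+(1)=1$ and $P^-(1)=\infty$.

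## 2. The generating function

For $y\in\mathbb C$ put
$$\Delta(s,y)=s-1-(y-1)e^{-zs}=e^{-zs}(h(s)-y).$$
Let $f_y(g)=1$ for $0<g\le z$ and $f_y(g)=y$ for $g>z$. A hat denotes the Laplace transform. For $\Re s>0$,
$$\widehat f_y(s)=\frac{1+(y-1)e^{-zs}}s,\qquad\Delta(s,y)=s\big(1-\widehat f_y(s)\big).\tag{3}$$

**Lemma 1.** *The numbers $\kappa_0,d$ are as described above. On $(\kappa_0,\infty)$ the functions $h,h',b$ are positive, and for $z>0$ the ratio $h/h'$ increases from $0$ to $1/z$. Moreover*
$$|h(\xi+i\tau)|>h(\xi)\qquad(\xi\ge\kappa_0,\ \tau\in\mathbb R\setminus\{0\}).\tag{4}$$

*Proof.* For $z=0$ we have $h(s)=s$, so let $z>0$. The derivative $h'(s)=e^{zs}(1-z+zs)$ vanishes only at $1-1/z$, where $h$ has its real minimum. Since $h(0)=0$ and $h(1)=1$, the claims on $\kappa_0,d,h,h'$ follow.

Next,
$$h^2b=h'^2-hh''=e^{zs}\,(e^{zs}-z^2s+z^2-2z).$$
The last factor has minimum $z(z-1-\log z)$, attained only at $s=(\log z)/z$. It is therefore positive unless $z=1$ and $s=0$. As $(h/h')'=b\,(h/h')^2$, the claim on $h/h'$ follows.

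If $\xi=0$, then (4) follows from $|h(i\tau)|\ge|i\tau-1|-1$. If $\xi>0$, put $s=\xi+i\tau$, $\rho=h(\xi)$ and $y=h(s)$. By (3), $\widehat f_y(s)=\widehat f_\rho(\xi)=1$. But $|\int_0^ze^{-sg}dg|<\int_0^ze^{-\xi g}dg$, so $|y|\le\rho$ would give $|\widehat f_y(s)|<\widehat f_\rho(\xi)$. ∎

For $\rho\ge0$, let $\kappa(\rho)\ge\kappa_0$ be the solution of $h(\kappa)=\rho$. For $\beta>0$, we have $\Delta(\beta,\rho)>0$ exactly when $\beta>\kappa(\rho)$.

Given $M\ge2$, call $(z,y,\sigma,\beta)$ *$M$-admissible* if
$$|y|\le M,\qquad0<\beta\le M,\qquad\Delta(\beta,|y|)\ge1/M,\tag{5}$$
$$\beta-1\le\sigma<\beta,\qquad e^{-z\sigma}\le M,\qquad\inf_{\Re s=\sigma}|\Delta(s,y)|\ge1/M.\tag{6}$$
Let $\mathcal C$ be the positively oriented boundary of the rectangle $\sigma\le\Re s\le\beta$, $|\Im s|\le2M^2$. By (3), $|\Delta(s,y)|\ge\Delta(\beta,|y|)$ for $\Re s\ge\beta$. Also $|\Delta(s,y)-(s-1)|\le M(M+1)$ for $\Re s\ge\sigma$. Hence $|\Delta|\ge1/M$ on $\mathcal C$, and $\mathcal C$ encloses all zeros of $\Delta(\cdot,y)$ in $\Re s>\sigma$.

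**Theorem 3.** *For each $z\ge0$ there is a function $K(s,y)$, holomorphic on $\Omega=\{(s,y):\Re s>\kappa(|y|)-1\}$, with the following properties.*

*(i) If $(z,y,\sigma,\beta)$ is $M$-admissible, then $K(s,y)\ll1$ on $\mathcal C$, and*
$$S(x;y)=\frac x{\log x}\Big\{\frac1{2\pi i}\oint_{\mathcal C}\frac{K(s,y)(\log x)^s}{\Delta(s,y)}\,ds+O\big((\log x)^\sigma L^{O(1)}\big)\Big\}.\tag{7}$$
*The implied constants depend only on $M$.*

*(ii) If $z>0$, then $K(\kappa(\rho),\rho)>0$ for all $\rho\ge0$. If $0<z\le1$, then $K(0,0)=1$.*

## 3. Proof of Theorem 3

We construct $K$ as a product $AB$, where $A$ comes from the large primes and $B$ from the small ones. In this section implied constants depend only on $M$. In proving (7) we may assume that $x$ is large in terms of $M$.

### 3.1. A Buchstab-type function

For $g\in(0,\infty)^j$ let
$$U(g)=1+e^{g_1}+e^{g_1+g_2}+\dots+e^{g_1+\dots+g_j},$$
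and define
$$W(u)=\sum_{j\ge0}\int_{U(g)\le u}\prod_{i=1}^jf_y(g_i)\,dg.$$
The term $j=0$ is $\mathbf 1_{u\ge1}$. The sum is finite, is a polynomial in $y$, and vanishes for $u<1$. Since $U(g)\ge e^{g_1+\dots+g_j}$,
$$\int u^{-\beta}\,|dW(u)|\le\sum_{j\ge0}\widehat f_{|y|}(\beta)^j=\frac\beta{\Delta(\beta,|y|)}\ll1.\tag{8}$$

Put $Q(u)=W(u)+(y-1)W(u/a)$. The identity $U(g_1,\dots,g_j)=1+e^{g_1}U(g_2,\dots,g_j)$ gives, for $u\ge1$,
$$W(u)=1+\int_0^\infty f_y(g)W\big((u-1)e^{-g}\big)\,dg=1+\int_0^{u-1}Q(v)\,\frac{dv}v.$$
So $R(t)=W(e^t)$ vanishes for $t<0$, has $R(0)=1$, and is locally absolutely continuous on $[0,\infty)$. Almost everywhere on that half-line,
$$R'(t)=R(t)+(y-1)R(t-z)+E(t),\tag{9}$$
where
$$E(\log u)=\frac{Q(u-1)}{u-1}-\big(Q(u)-Q(u-1)\big).$$
By (3) and (5) we have $\beta\ge1/M$. Fubini's theorem and (8) therefore give
$$\int_0^\infty|E(t)|e^{-(\beta-1)t}dt\le\int_1^\infty\frac{|Q(v)|}{v^{\beta+1}}\,dv+\int v^{-\beta}|dQ(v)|\ll1.\tag{10}$$

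Define
$$A(s,y)=1+\int_0^\infty E(t)e^{-st}\,dt.\tag{11}$$
The bound (10) uses only (5). Near any point of $\Omega$ we may apply it with a fixed $\beta$ satisfying $\kappa(|y|)<\beta<\Re s+1$. So (11) converges locally uniformly, and $A$ is holomorphic on $\Omega$. Also $A\ll1$ on $\mathcal C$. Taking Laplace transforms in (9) gives
$$\Delta(s,y)\widehat R(s)=A(s,y)\qquad(\Re s>\kappa(|y|)).\tag{12}$$

**Lemma 2.** *For all $u>0$,*
$$W(u)=\frac1{2\pi i}\oint_{\mathcal C}\frac{A(s,y)u^s}{\Delta(s,y)}\,ds+O(u^\sigma).$$

*Proof.* Let
$$R_0(t)=\sum_{j\ge0,\ jz\le t}\frac{(y-1)^j(t-jz)^j}{j!}\,e^{t-jz}.$$
This vanishes for $t<0$, and has Laplace transform $1/\Delta(s,y)$ for $\Re s>M+2$. For real $t\ne0$, apply Laplace inversion and move the line of integration to $\Re s=\sigma$. On that line
$$\frac1{\Delta(\sigma+i\tau,y)}=\frac1{1+i\tau}+O\Big(\frac1{1+\tau^2}\Big),$$
and the principal value of $\int e^{i\tau t}(1+i\tau)^{-1}d\tau$ is bounded in $t$. Hence
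$$R_0(t)=\frac1{2\pi i}\oint_{\mathcal C}\frac{e^{st}}{\Delta(s,y)}\,ds+O(e^{\sigma t})\qquad(t\in\mathbb R),$$
the case $t=0$ following by right-continuity.

By (12), $R(t)=R_0(t)+\int_0^\infty E(v)R_0(t-v)\,dv$. Insert the estimate for $R_0$, and use (10) together with $\sigma\ge\beta-1$. ∎

### 3.2. Integers without small prime factors

Let $F(X,Z)$ be the sum of $y^{G(n)}$ over squarefree $n$ with $1<n\le X$ and $P^-(n)>Z$.

**Lemma 3.** *For $3\le X\le x$ and $Z\ge3$,*
$$F(X,Z)=\int_1^{\log X}W\Big(\frac w{\log Z}\Big)\frac{e^w}w\,dw+O\big(X(\log x)^{2M}e^{-c_0\sqrt{\log Z}}\big).$$

*Proof.* We may assume $Z<X$. For $v\in(Z,X]^j$, set $\phi_j(v)=0$ unless the $v_i$ are distinct and $\prod v_i\le X$. In that case set $\phi_j(v)=y^l$, where $l$ counts the consecutive pairs $v'<v''$ among the $v_i$ with $v''>(v')^a$. Then
$$F(X,Z)=\sum_{j\ge1}\frac1{j!}\int\phi_j(v)\,d\pi(v_1)\cdots d\pi(v_j).$$

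Replace $d\pi(v_i)$ by $dv_i/\log v_i$, one variable at a time. With the other variables fixed, $\phi_j$ is a step function of $v_i$ with $O(j)$ steps. It is bounded by $M^j$ and vanishes beyond $X/\prod_{i'\ne i}v_{i'}$. For either measure, the integral of $1/v$ over $(Z,X]$ is at most $L+O(1)$. By (2), the total error is
$$\ll Xe^{-c_0\sqrt{\log Z}}\sum_{j\ge1}\frac{j^2M^j(L+O(1))^{j-1}}{j!}\ll X(\log x)^{2M}e^{-c_0\sqrt{\log Z}}.$$

In the resulting integral, order the variables increasingly, which cancels $1/j!$. Put $w_i=\log v_i$, $w=\sum w_i$ and $g_i=\log(w_{i+1}/w_i)$. Then $\log w=\log w_1+\log U(g)$, so the map $(\log w_i)_i\mapsto(\log w,g)$ has Jacobian $1$. Thus
$$\prod_i\frac{dv_i}{\log v_i}=\frac{e^w}w\,dw\,dg_1\cdots dg_{j-1}.$$
The weight is $\prod f_y(g_i)$, and the condition $v_1>Z$ reads $U(g)<w/\log Z$. Summing over $j$ gives the main term. ∎

Put $Y=\exp(L^4)$. Suppose $1\le m\le\exp(L^6)$ and $Y\le Z\le Y^a$. For $\Re s\ge\sigma$, condition (6) and the inequality $\sigma>-1$ give $|(\log Z)^{-s}|\le ML^4$. For $s\in\mathcal C$, integration by parts gives
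$$\int_1^{\log(x/m)}w^{s-1}e^w\,dw=\frac x{m\log x}\big\{(\log x)^s+O\big(L^6(\log x)^{\beta-1}\big)\big\}.$$
Lemmas 2 and 3 therefore yield
$$F\Big(\frac xm,Z\Big)=\frac x{m\log x}\Big\{\frac1{2\pi i}\oint_{\mathcal C}\frac{A(s,y)(\log x)^s}{\Delta(s,y)(\log Z)^s}\,ds+O\big(L^{10}(\log x)^\sigma\big)\Big\}.\tag{13}$$

### 3.3. Adding the small prime factors

Write $n=mn'$ with $P^+(m)\le Y<P^-(n')$. We have
$$\sum_{P^+(m)\le Y}M^{\omega(m)}m^{-1+1/\log Y}=\prod_{p\le Y}\big(1+O(1/p)\big)\ll L^{O(1)}.$$
Consequently
$$\sum_{P^+(m)\le Y}\frac{M^{\omega(m)}}m\ll L^{O(1)},\qquad
\sum_{\substack{P^+(m)\le Y\\m>\exp(L^6)}}\frac{M^{\omega(m)}}m\ll e^{-L^2/2}.\tag{14}$$

Discard those $n\le x$ for which $m>\exp(L^6)$, or $n'=1$, or $n'$ is not squarefree. There are $O(xe^{-L^2/2})$ of them. By the Cauchy–Schwarz inequality and $\sum_{n\le x}M^{2\omega(n)}\ll x(\log x)^{M^2}$, they contribute $O(xe^{-L^2/5})$ to $S(x;y)$.

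The remaining $n$ with $m=1$ contribute $F(x,Y)$. For $m,n'>1$ we have
$$G(mn')=G(m)+G(n')+\mathbf 1_{P^-(n')>P^+(m)^a}.$$
So a given $m>1$ contributes
$$y^{G(m)}\big\{F(x/m,Y)+(y-1)F\big(x/m,\max(Y,P^+(m)^a)\big)\big\}.$$

Put $t_m=\log\log P^+(m)$ for $m>1$. For $t\ge-1$ define
$$B_t(s,y)=e^{-st}+\sum_{m>1,\ t_m\le t}\frac{y^{G(m)}}m\big\{e^{-st}+(y-1)e^{-s\max(t,\,t_m+z)}\big\}.\tag{15}$$
Insert (13), and use (14) both to sum the errors and to complete the sum over $m$. We obtain (7) with $K$ replaced by $AB_t$, where $t=\log\log Y=4\log L$.

### 3.4. Removing the cut-off

Put
$$D(t)=\sum_{m>1,\ t_m\le t}\frac{y^{G(m)}}m,\qquad\Theta(t)=1+D(t)+(y-1)D(t-z),\qquad\Pi(t)=\sum_{t_p\le t}\frac1{p-1},$$
where $p$ runs over primes. Removing the power of $p$ from $m$ shows that
$$\sum_{P^+(m)=p}\frac{y^{G(m)}}m=\frac{\Theta(t_p-)}{p-1}.$$
Hence $B_t$ jumps at $t=t_p$ by $e^{-st}(s-\Delta(s,y))\Theta(t-)/(p-1)$. Between these points it is continuous and piecewise smooth, with derivative $-se^{-st}\Theta(t)$. Since $B_{-1}=e^s$, we obtain the exact identity
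$$B_t(s,y)=e^s+s\int_{(-1,t]}e^{-sv}\Theta(v-)\,d\big(\Pi(v)-v\big)-\Delta(s,y)\int_{(-1,t]}e^{-sv}\Theta(v-)\,d\Pi(v).$$

On $[-1,v]$, the supremum and the total variation of $\Theta$ are
$$\ll\prod_{t_p\le v}\Big(1+\frac M{p-1}\Big)\ll e^{Mv}.$$
By (2), $\Pi(v)-v$ is a constant plus $O(\exp(-c_0e^{v/2}))$. Integration by parts on unit intervals now shows that
$$B(s,y)=e^s+s\int_{-1}^\infty e^{-sv}\Theta(v-)\,d\big(\Pi(v)-v\big)\tag{16}$$
is entire in $(s,y)$, and bounded on bounded sets uniformly in $z$. With the same uniformity,
$$B_t(s,y)=B(s,y)-\Delta(s,y)I_t(s,y)+O\big(\exp(-\tfrac12c_0e^{t/2})\big),\tag{17}$$
where $I_t(s,y)=\int_{(-1,t]}e^{-sv}\Theta(v-)\,d\Pi(v)$ is entire.

By Cauchy's theorem, the term $\Delta I_t$ contributes nothing to the contour integral. At $t=4\log L$ the error in (17) is $O(e^{-c_0L^2/2})$, which is negligible. This proves (i) with $K=AB$.

### 3.5. Positivity

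Let $z>0$, $y=\rho\ge0$ and $\kappa=\kappa(\rho)\ge0$. At $s=\kappa$ every summand in (15) is nonnegative, so $B_t(\kappa,\rho)\ge e^{-\kappa t}$. Since $\Delta(\kappa,\rho)=0$, taking $t$ large in (17) gives $B(\kappa,\rho)>0$. Also $B(0,0)=1$ by (16).

For real $s>\kappa$, (3) and (12) give
$$A(s,\rho)=\big(1-\widehat f_\rho(s)\big)\int u^{-s}dW(u)=\big(1-\widehat f_\rho(s)\big)\sum_{j\ge0}\widehat f_\rho(s)^j\,m_j.$$
Here $m_j$ is the mean of
$$\big(1+e^{-g_j}+e^{-g_j-g_{j-1}}+\dots+e^{-g_j-\dots-g_1}\big)^{-s}$$
when the $g_i$ are independent with density $f_\rho(g)e^{-sg}/\widehat f_\rho(s)$.

The mean of $e^{-g_i}$ is $q(s)=\widehat f_\rho(s+1)/\widehat f_\rho(s)$. Jensen's inequality gives $(1-q(s))^s\le m_j\le1$, and hence
$$(1-q(s))^s\le A(s,\rho)\le1.$$
As $s\downarrow\kappa$, monotone convergence shows that $q(s)$ tends to a limit less than $1$. Thus $A(\kappa,\rho)>0$, and $A(\kappa,\rho)=1$ if $\kappa=0$. This proves (ii). ∎

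## 4. Proof of Theorem 1

All constants in this section are independent of $z$.

### 4.1. The dominant zero

Let $0<\varepsilon\le1/4$, and suppose that
$$|y|\le2,\qquad|y-1|\le\tfrac12\varepsilon e^{\varepsilon z}.\tag{18}$$
Then $|\Delta(s,y)-(s-1)|\le\varepsilon/2$ for $\Re s\ge\varepsilon$, and the same holds with $|y|$ in place of $y$. So $(z,y,\varepsilon,1+\varepsilon)$ is $(2/\varepsilon)$-admissible.

By Rouché's theorem, $\Delta(\cdot,y)$ has exactly one zero $1+\alpha(y)$ in this half-plane. It is simple, and $|\alpha|\le1/8$. From $\alpha=(y-1)e^{-z(1+\alpha)}$ we first get $|\alpha|\le3e^{-7z/8}$, so that $z\alpha\ll1$. The same equation then gives
$$\alpha(y)\ll\lambda,\qquad\alpha(y)=\lambda(y-1)+O(z\lambda^2).\tag{19}$$

Under (18), Theorem 3 gives
$$\mathbb E\,y^G=C(y)e^{\alpha(y)L}+O_\varepsilon\big(e^{-(1-2\varepsilon)L}\big),\qquad C(y)=\frac1{2\pi i}\oint_{\mathcal C}\frac{K(s,y)}{\Delta(s,y)}\,ds\ll_\varepsilon1.\tag{20}$$
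The functions $\alpha$ and $C$ are holomorphic. They do not depend on $\varepsilon$, because $1+\alpha$ is the zero of largest real part. Taking $y=1$ and $x\to\infty$ shows that $C(1)=1$.

For $|\theta|\le1/10$, the point $y=e^\theta$ satisfies (18) with $\varepsilon=1/4$. Expanding $\alpha=\lambda(e^\theta-1)e^{-z\alpha}$ at $\theta=0$ gives
$$\alpha(e^\theta)=\lambda\theta+\gamma\big(\tfrac12\theta^2+\theta^3\chi(\theta)\big)\tag{21}$$
with $\chi$ holomorphic. By (19), $\gamma\asymp\lambda$ and the maximum principle, $\chi\ll1$ on $|\theta|\le1/10$. Fix an absolute $\theta_0\in(0,1/40]$ such that $|\theta\chi(\theta)|\le1/4$ for $|\theta|\le2\theta_0$.

**Lemma 4.** *There are absolute constants $c\in(0,\theta_0]$ and $c'>0$ such that $\mathbb E\,y^G\ll e^{-c'V}$ whenever $y=e^{v+i\vartheta}$ with $|v|\le c$ and $\theta_0\le|\vartheta|\le\pi$.*

*Proof.* If $c$ is small, then $\Re(y-1)$ is less than a negative absolute constant. If $z$ exceeds a large absolute constant $z_0$, then (18) holds with $\varepsilon=1/4$, and the claim follows from (19) and (20).

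Now let $z\le z_0$. When $v=0$, Lemma 1 and $h(1)=1$ show that $\Delta(s,y)\ne0$ for $\Re s\ge1$. Also $\Delta(s,y)=s+O(1)$ for $\Re s\ge0$. By compactness there is an absolute $\delta\in(0,1/4]$ such that $|\Delta(s,y)|\ge\delta$ whenever $\Re s\ge1-2\delta$ and $|v|\le\delta$.

Take $c\le\delta$, and apply Theorem 3 with $\sigma=1-2\delta$ and $\beta=3/2$. The integral vanishes, so $\mathbb E\,y^G\ll e^{-\delta L}$. ∎

### 4.2. Part (a)

Put $\eta=V^{-1/2}\le1$, and choose the sign $\pm$ so that $\pm w=|w|$. By Cauchy's formula,
$$\mathbb P(G=k)=\frac\eta{2\pi i}\int_{\pm c-i\pi/\eta}^{\pm c+i\pi/\eta}\mathbb E\big(e^{\eta\zeta G}\big)\,e^{-\eta\zeta\lambda L}\,e^{-\zeta w}\,d\zeta.$$
On the path, $|e^{-\zeta w}|=e^{-c|w|}$ and $|e^{-\eta\zeta\lambda L}|\le e^{4c\sqrt V}$.

Use Lemma 4 for $|\Im\zeta|>\theta_0/\eta$, and (20) and (21) elsewhere. Up to an error $O(e^{-c|w|-c''V})$, with $c''>0$ absolute, we obtain
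$$\frac\eta{2\pi i}\int_{\pm c-i\theta_0/\eta}^{\pm c+i\theta_0/\eta}e^{\zeta^2/2-\zeta w}\,C(e^{\eta\zeta})\exp\big(\eta\zeta^3\chi(\eta\zeta)\big)\,d\zeta.$$
Here $|\eta\zeta|\le2\theta_0$. Taylor's formula in $\eta$ gives
$$C(e^{\eta\zeta})\exp\big(\eta\zeta^3\chi(\eta\zeta)\big)=\sum_{j<J}\eta^jT_j(\zeta)+O_J\big(\eta^J(1+|\zeta|)^{3J}e^{|\zeta|^2/4}\big),$$
where $T_0=1$ and $T_j$ is a polynomial of degree at most $3j$ with coefficients $O_j(1)$.

Since $|e^{\zeta^2/2}|\ll e^{-|\zeta|^2/2}$, the remainder contributes $O_J(\eta^{J+1}e^{-c|w|})$. The other terms may be integrated over the whole vertical line at the same cost. Finally,
$$\frac1{2\pi i}\int_{\Re\zeta=\pm c}T_j(\zeta)e^{\zeta^2/2-\zeta w}\,d\zeta=T_j\Big(-\frac d{dw}\Big)\varphi(w)=:q_j(w)\varphi(w).$$
This proves (a).

### 4.3. Part (b)

With $J=1$, part (a) gives
$$\mathbb P(G=k)=\int_{w-\eta}^w\varphi(t)\,dt+O(\eta^2e^{-c|w|}).$$
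Sum over the $k$ with $w\le t$ if $t\le0$, and over those with $w>t$ if $t>0$. This gives the error $O(\eta e^{-c|t|})$.

For the lower bound, note that $G$ is integer-valued. So the distribution function of $\eta G^*$ is constant on an interval of length $\eta$ in $[-1,1]$. On that interval $\Phi$ increases by at least $\eta\varphi(1)$.

The claim on absolute moments follows, for $r>0$, from $\mathbb E|\eta G^*|^r=\int_0^\infty rt^{r-1}\mathbb P(|\eta G^*|>t)\,dt$.

### 4.4. Part (c)

Put $y=e^\theta$ in (20) and multiply by $e^{-\lambda L\theta}$. Take the $r$th derivative at $0$, using Cauchy's formula on $|\theta|=\varepsilon/(4L)$. We get
$$\mathbb E(G^*)^r=P_r(V)+O_{r,\varepsilon}\big(L^re^{-(1-2\varepsilon)L}\big),$$
where
$$P_r(V)=\frac{d^r}{d\theta^r}\Big[C(e^\theta)\exp\big(V(\tfrac12\theta^2+\theta^3\chi(\theta))\big)\Big]_{\theta=0}.$$
Expanding the exponential gives the stated properties of $P_r$. Since $\varepsilon$ is arbitrary, (c) follows.

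### 4.5. Part (d)

Here $\lambda\le4/L$. We may assume that $x$, and hence $z$, is large in terms of $\varepsilon$. Then (18) holds on the whole circle $|y|=2$.

Apply (20) first with $x$ replaced by $x_0=\lfloor2^a\rfloor$. We have $G(n)=0$ for all $n\le x_0$, and $\log\log x_0=z+O(1)$. With (19), this gives $C(y)=1+O_\varepsilon(\lambda^{1-2\varepsilon})$.

Now (19) and (20), applied at $x$, give
$$\mathbb E\,y^G=e^{\lambda L(y-1)}+O_\varepsilon(L^{-1+2\varepsilon})\qquad(|y|=2).$$
By Cauchy's inequality, the $k$th Taylor coefficient of the error is $O_\varepsilon(2^{-k}L^{-1+2\varepsilon})$. Summing over $k$ proves (d). ∎

## 5. Proof of Theorem 2 and the Corollary

Constants may now depend on $z$ and $\varepsilon$. With $A$ and $B$ as in (11) and (16), define
$$\mathcal K(s)=e^{zs}K(s,h(s))=e^{zs}A(s,h(s))\,B(s,h(s)).$$
By Theorem 3, $\mathcal K$ is holomorphic near $[\kappa_0,\infty)$ and positive on that half-line. Also $\mathcal K(0)=1$ if $z\le1$. By Lemma 1, $\xi$ is well defined and bounded.

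We use Laplace's method in the following standard form. Suppose that $g,\Psi$ and their derivatives up to order four are bounded on $[-\theta_1,\theta_1]$. Suppose also that $\Psi(0)=\Psi'(0)=0$ and $\Re\Psi(\theta)\le-c_1\theta^2$ with $c_1>0$. Then, for $T\ge1$,
$$\frac1{2\pi}\int_{-\theta_1}^{\theta_1}g(\theta)e^{T\Psi(\theta)}\,d\theta=\frac{g(0)+O(1/T)}{\sqrt{-2\pi T\Psi''(0)}}.\tag{22}$$
The implied constant depends only on $\theta_1$, $c_1$ and the bounds.

### 5.1. The case $\xi\le\kappa_0+u_0$

Here $u_0>0$ is a small constant, chosen below.

The function $h$ has finitely many zeros in any right half-plane. By Lemma 1, we can therefore choose $\delta\in(0,1/4]$ so that $\kappa_0$ is its only zero in $\Re s\ge\kappa_0-2\delta$. Take $\sigma=\kappa_0-2\delta$ and $\beta=\kappa_0+2\delta$. For suitable $M$ and small $\rho_0>0$, these parameters are $M$-admissible for all $|y|\le\rho_0$, and $|h|\ge2\rho_0$ on $\mathcal C$.

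Write $K(s,y)=\sum_jK_j(s)y^j$. For $s\in\mathcal C$, the coefficient of $y^k$ in $K/\Delta$ is
$$e^{zs}\sum_{j\le k}K_j(s)h(s)^{j-k-1}.$$
Its only possible pole inside $\mathcal C$ is $\kappa_0$. Near that point it differs from $\mathcal K(s)h(s)^{-k-1}$ by a holomorphic function. So (7) and Cauchy's inequality give, uniformly in $k\ge0$,
$$\frac{\log x}xN_k(x)=\operatorname*{Res}_{s=\kappa_0}\frac{\mathcal K(s)e^{sL}}{h(s)^{k+1}}+O\big(\rho_0^{-k}e^{(\kappa_0-\delta)L}\big).\tag{23}$$

The Corollary follows by taking the highest power of $L$ in the residue. Indeed, as $s\to0$, we have $h(s)\sim(1-z)s$ if $z<1$, and $h(s)\sim s^2/2$ if $z=1$.

For general $k$, write $h(\kappa_0+u)=u^de^{\ell(u)}$ with $\ell$ holomorphic near $0$. With $u=\xi-\kappa_0$, the equation defining $\xi$ reads
$$Lu=\nu+(k+1)u\ell'(u).$$
In particular $u\asymp\nu/L$ if $u_0$ is small. Integrating over $s=\kappa_0+ue^{i\theta}$, we find that the residue equals $u\,e^{\xi L}h(\xi)^{-k-1}\mathcal I_\nu(u)$, where
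$$\mathcal I_\nu(u)=\frac1{2\pi}\int_{-\pi}^\pi\mathcal K(\kappa_0+ue^{i\theta})\,e^{i\theta}\,e^{\nu\Psi_u(\theta)}\,d\theta,$$
$$\Psi_u(\theta)=e^{i\theta}-1-i\theta-\frac1d\big\{\ell(ue^{i\theta})-\ell(u)-u\ell'(u)(e^{i\theta}-1)\big\}.$$

Now regard $u$ as a complex variable independent of $\nu$. The expression in braces is $O(|u|^2\theta^2)$. So, if $u_0$ is small, (22) applies uniformly for $|u|\le u_0$. It shows that the holomorphic function
$$\mathcal E_\nu(u)=\frac{\mathcal I_\nu(u)\sqrt{-2\pi\nu\Psi_u''(0)}}{\mathcal K(\kappa_0+u)}$$
is $1+O(1/\nu)$ on this disc. By Schwarz's lemma, $\mathcal E_\nu(u)=\mathcal E_\nu(0)+O(|u|/\nu)$. Direct evaluation gives
$$\mathcal E_\nu(0)=\sqrt{2\pi\nu}\,e^{-\nu}\frac{\nu^{\nu-1}}{(\nu-1)!}=\frac{\sqrt{2\pi\nu}\,(\nu/e)^\nu}{\nu!}\asymp1.$$

At $u=\xi-\kappa_0$ we have $u/\nu\ll1/L$ and $-\nu\Psi_u''(0)=(k+1)u^2b(\xi)$. So the residue gives the main term of Theorem 2, with relative error $O(1/L)$.

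Finally, take $u_0$ so small that $h(\kappa_0+u_0)\le\rho_0$. The main term in (23) is then $\gg\rho_0^{-k}e^{\kappa_0L}/L$, so the error in (23) is negligible.

### 5.2. The case $\xi\ge\kappa_0+u_0$

Now $\xi$ lies in a compact subset of $(\kappa_0,\infty)$, and $\nu\asymp L$. Put $\rho=h(\xi)$ and $q=(k+1)/L=h(\xi)/h'(\xi)$.

For small $\theta$, let $s(\theta)$ be the solution of $h(s)=\rho e^{i\theta}$ with $s(0)=\xi$. Since $s'=i\,(h/h')(s)$,
$$s(\theta)=\xi+iq\theta-\tfrac12b(\xi)q^3\theta^2+O(|\theta|^3).$$

By Lemma 1, $\Delta(\cdot,\rho e^{i\theta})$ has no zero in $\Re s\ge\xi$ for $0<|\theta|\le\pi$. For $\theta=0$ its only zero there is the simple zero $\xi$. By compactness and Rouché's theorem, we can choose successively $\delta_1\in(0,1/4]$, $\theta_1>0$ and $\delta_2\in(0,\delta_1]$, all independent of $\xi$, with these properties:

- For $|\theta|\le\theta_1$, the only zero in $\Re s\ge\xi-2\delta_1$ is the simple zero $s(\theta)$. It satisfies $\xi-\delta_1\le\Re s(\theta)\le\xi-c_1\theta^2$ for some constant $c_1>0$.
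- For $\theta_1\le|\theta|\le\pi$, there is no zero in $\Re s\ge\xi-2\delta_2$.

Apply Theorem 3 with $\beta=\xi+1/2$, and with $\sigma=\xi-2\delta_1$ or $\sigma=\xi-2\delta_2$ respectively. By compactness, one value of $M$ serves throughout. The residue at $s=s(\theta)$ is $\mathcal K(s)e^{sL}/h'(s)$. Cauchy's formula on $|y|=\rho$ therefore gives
$$\frac{\log x}xN_k(x)=\frac{e^{\xi L}}{\rho^{k+1}}\Big\{\frac1{2\pi}\int_{-\theta_1}^{\theta_1}\frac{\mathcal Kh}{h'}\big(s(\theta)\big)\,e^{L(s(\theta)-\xi-iq\theta)}\,d\theta+O(e^{-\delta_2L})\Big\}.$$
By (22), the expression in braces equals
$$\frac{\mathcal K(\xi)\,q}{\sqrt{2\pi L\,b(\xi)q^3}}\Big\{1+O\Big(\frac1L\Big)\Big\}=\frac{\mathcal K(\xi)}{\sqrt{2\pi(k+1)b(\xi)}}\Big\{1+O\Big(\frac1L\Big)\Big\}.$$
Since $\nu\asymp L$, Stirling's formula gives $\sqrt{2\pi\nu}\,(\nu/e)^\nu/\nu!=1+O(1/L)$. This completes the proof of Theorem 2. ∎

## References

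1. R. Bellman and K. L. Cooke, *Differential-Difference Equations*, Academic Press, 1963.
2. R. de la Bretèche and G. Tenenbaum, On the gap distribution of prime factors, *Proc. Amer. Math. Soc.* **151** (2023), 3245–3251; arXiv:2107.02055.
3. N. G. de Bruijn, On the number of uncancelled elements in the sieve of Eratosthenes, *Indag. Math.* **12** (1950), 247–256.
4. H. Delange, Sur des formules dues à Atle Selberg, *Bull. Sci. Math.* (2) **83** (1959), 101–111.
5. P. Erdős, Some remarks about additive and multiplicative functions, *Bull. Amer. Math. Soc.* **52** (1946), 527–537.
6. V. Féray, P.-L. Méliot and A. Nikeghbali, Mod-$\phi$ convergence I: Normality zones and precise deviations, arXiv:1304.2934.
7. J. Galambos, Extensions of some extremal properties of prime divisors to Poisson limit theorems, *Contemp. Math.* **143** (1993), 363–369.
8. H.-K. Hwang, On convergence rates in the central limit theorems for combinatorial structures, *European J. Combin.* **19** (1998), 329–343.
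9. A. Rényi and P. Turán, On a theorem of Erdős–Kac, *Acta Arith.* **4** (1958), 71–84.
10. A. Selberg, Note on a paper by L. G. Sathe, *J. Indian Math. Soc.* **18** (1954), 83–87.
11. E. Sofos, Gaps between prime divisors and analogues in Diophantine geometry, arXiv:2106.00298.
12. G. Tenenbaum, *Introduction to Analytic and Probabilistic Number Theory*, 3rd ed., Amer. Math. Soc., 2015.
13. G. Tenenbaum, Normal largest gap between prime factors, *J. Théor. Nombres Bordeaux* **31** (2019), 747–749.
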